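\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Observability from Measurable Sets]{Observability from Measurable Sets for Fractional Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of
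\[
|(-\Delta)^su|\le (k^{2s}+W)|u|,\qquad W\in L^{\frac n{2s}},
\]
with zero exterior data on a bounded open set satisfy $\|u\|_{L^2}\le e^{Ck}\|u\|_{L^1(\omega)}$ for every subset $\omega$ of positive measure. This holds for all $n\ge2$ and $0<s<1$, and the rate in $k$ is optimal. For $s>\frac12$ we deduce that the fractional heat equation with a scaling-critical potential is null controllable from every space-time set of positive measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Observability is the quantitative side of unique continuation: it asks how small a normalized solution can be on a given set. For the Laplacian, an eigenfunction of frequency $k$ has mass at least $e^{-Ck}$ on a fixed ball \cite{DF}, and estimates at this rate yield null controllability of the heat equation \cite{LR}. The ball can be replaced by any set of positive measure. This was shown under analyticity assumptions in \cite{AEWZ}, and for rough coefficients in \cite{BM,LBM} by means of the Remez inequality of Logunov and Malinnikova \cite{LM}. Wang and Zhang \cite{WZ} recently treated bounded space-time potentials. We establish such a theory for the fractional Laplacian with rough potentials.

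Let $\Omega\subset\R^n$ be bounded and open, and let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Consider
\[
H=(-\Delta)^s+V\quad\text{in }\Omega,\qquad 0<s<1,
\]
with zero exterior data. The scale-invariant class for $V$ is $L^{n/2s}$, and an eigenvalue $\lambda$ corresponds to the frequency $k=\lambda^{1/2s}$. The problem is whether the rate $e^{-Ck}$ survives when the observation set is merely measurable and $V$ is merely in $L^{n/2s}$. Such solutions need not be analytic. Antilocality does not answer the question either, since a nonzero function and its Riesz potential can vanish together on a set of positive measure \cite{BH}.

Qualitative uniqueness from sets of positive measure was proved by Fall and Felli \cite{FF} for differentiable potentials, and in \cite{GRSU,GFR} for bounded potentials when $s\ge\frac14$. R\"uland \cite{Ruland} obtained doubling and vanishing order estimates on closed manifolds. Recently Prasad \cite{Prasad} proved strong unique continuation for $V\in L^{n/2s}_{\rm loc}$, $n\ge3$, and all $s$. None of these works gives the rate $e^{-Ck}$ on measurable sets.

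On the control side, take first $V=0$. On an interval, $\partial_t+H$ is null controllable from an open set exactly when $s>\frac12$ \cite{BHS}; see \cite{Koenig} for negative results on the line. The extension to higher dimensions was posed as an open problem in \cite{BWZ1}. Biccari, Warma and Zuazua obtained it for controls acting on a neighbourhood of the boundary \cite[Theorem~3.1]{BWZ2}, and for singular boundary controls on the part $\{x\cdot\nu>0\}$ of a smooth boundary \cite{BWZ3}. These arguments pass through the fractional wave equation and need a geometric condition. The spectral fractional Laplacian \cite{Miller06} is a different operator, to which the local theory applies directly.

Our first theorem is the elliptic estimate.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<s<1$, let $\Omega\subset\R^n$ be bounded and open, let $0\le W\in L^{\frac n{2s}}(\Omega)$, and let $\eps>0$. There is $C=C(n,s,\Omega,W,\eps)$ with the following property. Suppose that $k\ge1$, that $u\in\widetilde H^s(\Omega)$ takes values in a separable Hilbert space, and that $(-\Delta)^su$ is given in $\Omega$ by a function satisfying
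\begin{equation}\label{eq:ineq}
|(-\Delta)^su|\le(k^{2s}+W)|u|\qquad\text{a.e. in }\Omega.
\end{equation}
Then, for every measurable $\omega\subset\Omega$ with $|\omega|\ge\eps$,
\begin{equation}\label{eq:main}
\|u\|_{L^2(\Omega)}\le e^{Ck}\|u\|_{L^1(\omega)}.
\end{equation}
\end{theorem}

The factor $e^{Ck}$ cannot be replaced by $e^{o(k)}$, even for eigenfunctions in a ball (Proposition~\ref{prop:sharp}). For real $V\in L^{n/2s}(\Omega)$, let $H$ be the self-adjoint operator defined by its quadratic form on $\widetilde H^s(\Omega)$.

\begin{theorem}\label{thm:heat}
Let $n\ge2$, $\frac12<s<1$, let $\Omega\subset\R^n$ be bounded and open, and let $V\in L^{\frac n{2s}}(\Omega;\R)$. For every $T>0$ and every measurable $E\subset\Omega\times(0,T)$ with $|E|>0$ there is $C_E$ such that
\begin{equation}\label{eq:obs}
\|e^{-TH}u_0\|_{L^2(\Omega)}\le C_E\iint_E|e^{-tH}u_0|\,dx\,dt,\qquad u_0\in L^2(\Omega).
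\end{equation}
Consequently, for every $y_0\in L^2(\Omega)$ there is $f\in L^\infty(E)$ such that the solution of
\[
\partial_ty+Hy=1_Ef,\qquad y(0)=y_0,
\]
satisfies $y(T)=0$. If $E=\omega\times(0,T)$ and $T\le1$, one may take $C_E=\exp(CT^{-\frac1{2s-1}})$ with $C=C(n,s,\Omega,V,|\omega|)$.
\end{theorem}

Neither theorem requires $\Omega$ to be connected or regular. We do not track the dependence on $|\omega|$, and we do not treat time-dependent potentials. The proofs rest on the cancellation lemma of \cite{Prasad}, which we make quantitative and use to remove the loss in the Carleman estimate.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:ideas} describes the argument and its sources. Section~\ref{sec:prelim} contains facts on the Riesz kernel and on analyticity. Section~\ref{sec:carleman} gives a Carleman estimate with a resonant error, and Section~\ref{sec:cancel} removes that error. Section~\ref{sec:doubling} studies doubling indices. The theorems are proved in Section~\ref{sec:proofs}.

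\medskip
\noindent\textbf{LLM Declaration.}
This manuscript was written by a large language model.

\section{Main Ideas}\label{sec:ideas}

Let $\alpha=2s$ and $F=(-\Delta)^su$. Prasad \cite{Prasad} writes $u$ as the Riesz potential of a localization of $F$ plus an analytic function, and subtracts a Taylor polynomial from each part. If $u$ is flat, the two polynomials cancel. The remainder of the Riesz potential is then controlled by a Carleman estimate of Jerison--Kenig type \cite{JK}.

Applied directly, this scheme cannot absorb the large term in \eqref{eq:ineq} at the required rate. On spherical harmonics of degree $\ell$, the remainder of order $m$ is a Mellin multiplier bounded by
\[
|\ell-z|^{-s}|\ell+z|^{-s},\qquad \Re z\approx m.
\]
This is of size $m^{-2s}$ except near the resonance $z=\ell$, where it is of size $m^{-s}$. Absorbing $k^{2s}$ would therefore require $m\gg k^2$. A loss of $e^{Ck^2}$ is too large for the dissipation $e^{-tk^{2s}}$.

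The cancellation, however, contains more information. The Taylor coefficients of the Riesz potential are nonzero multiples of the Mellin transform of the source at
\[
z=\ell,\ \ell+2,\ \ell+4,\ \dots
\]
For the Laplacian only $z=\ell$ would occur. Hence cancellation makes an entire function small at a number of points proportional to $m$, all close to the resonance. By interpolation, the whole resonant part is negligible. What remains is an elliptic estimate, valid as soon as $m\gg k$. The interpolation needs a well-chosen exponent in the weight. We select it by convexity, in the spirit of Wolff's osculation argument \cite{Wolff}.

The result is a three-ball inequality, which makes a doubling index almost monotone. We then adapt the subdivision method of Logunov and Malinnikova \cite{LM}: the index is halved on average each time a cube is subdivided. We reach a small cube on which $\omega$ has positive density, the index is bounded, and $u$ is close to an analytic function. The total loss along the way is $e^{Ck}$.

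For Theorem~\ref{thm:heat} we apply Theorem~\ref{thm:main} to the sequence of all time derivatives of a low-frequency solution, and conclude by the telescoping method of \cite{Miller10,PW,AEWZ}.

\section{Preliminaries}\label{sec:prelim}

Throughout,
\[
\alpha:=2s,\qquad p:=\frac{2n}{n-\alpha},\qquad p':=\frac{2n}{n+\alpha},\qquad d\mu:=\frac{dx}{|x|^n},\qquad \Sp:=S^{n-1}.
\]
Thus $1/p'=1/p+\alpha/n$. Unless stated otherwise, $C$ and $c$ depend only on $n$ and $s$; subscripts show further dependence. Functions take values in a separable complex Hilbert space, on which no constant depends. With $\|f\|_{\dot H^s}^2=\langle(-\Delta)^sf,f\rangle$ and $I_\alpha=(-\Delta)^{-s}$, the Sobolev inequality and its dual read
\begin{equation}\label{eq:sob}
\|f\|_{L^p}\le C\|f\|_{\dot H^s},\qquad \|I_\alpha G\|_{\dot H^s}\le C\|G\|_{L^{p'}}.
\end{equation}
For $f$ holomorphic near $0$, let $[f]_j$ be its homogeneous Taylor component of degree $j$, and put $T_af:=\sum_{j<a}[f]_j$. We use Cauchy's estimate $|[f]_j(\zeta)|\le(|\zeta|/R)^j\sup_{|\zeta'|\le R}|f|$ without comment.

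\subsection{The Riesz kernel}

Let $\cK(x,y)=c_{n,\alpha}|x-y|^{\alpha-n}$ be the kernel of $I_\alpha$. If $\zeta\in\C^n$ and $|\zeta|\le|y|/3$, then $|\zeta\cdot\zeta-2\zeta\cdot y|\le\frac79|y|^2$. Hence $\cK(\cdot,y)$ extends holomorphically to this ball, and with $\cK_j(\cdot,y):=[\cK(\cdot,y)]_j$ we have
\begin{equation}\label{eq:kernel}
|\cK(\zeta,y)|\le C|y|^{\alpha-n},\qquad |\cK_j(\zeta,y)|\le C\Big(\frac{3|\zeta|}{|y|}\Big)^j|y|^{\alpha-n}.
\end{equation}
The second bound holds for all $\zeta$ by homogeneity.

Let $\cY_\ell$ be the space of spherical harmonics of degree $\ell$, and $\Pi_\ell$ the orthogonal projection onto it. Set
\[
\cM_\ell f(z):=\int_0^\infty r^{-z}\,\Pi_\ell f(r\,\cdot)\,\frac{dr}r\in L^2(\Sp).
\]
For $m\ge1$ and $\sigma=\pm s$ define
\[
\|f\|_{\sigma,m}^2:=\sum_{\ell\ge0}\int_\R(m^2+\ell^2+\xi^2)^\sigma\|\cM_\ell f(i\xi)\|_{L^2(\Sp)}^2\,d\xi .
\]
In the variable $\log|x|$ these are dual Sobolev norms on the $n$-dimensional cylinder $\R\times\Sp$, whose volume element is $d\mu$. The Sobolev embedding on the cylinder gives
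\begin{equation}\label{eq:cyl}
m^s\|f\|_{L^2(d\mu)}+\|f\|_{L^p(d\mu)}\le C\|f\|_{s,m}.
\end{equation}

For $G\in L^{p'}$ with compact support in $\R^n\setminus\{0\}$ and $a\in\N+\frac12$, put
\[
G_\ell(z):=\cM_\ell(|x|^\alpha G)(z),\qquad R_aG:=I_\alpha G-T_aI_\alpha G .
\]
The functions $G_\ell$ are entire.

\begin{lemma}\label{lem:mellin}
\emph{(a)} The kernel $\cK_j(\theta,\theta')$ on $\Sp\times\Sp$ acts on $\cY_\ell$ as a scalar $c_{\ell,j}$. If $j-\ell\in\{0,2,4,\dots\}$ then $c_{\ell,j}\ge c(1+j)^{-\alpha}$, and otherwise $c_{\ell,j}=0$. Moreover,
\begin{equation}\label{eq:coef}
\Pi_\ell\big([I_\alpha G]_j|_\Sp\big)=c_{\ell,j}G_\ell(j).
\end{equation}
\emph{(b)} We have $|x|^{-a}R_aG\in L^2(d\mu)$, and on the line $\Re z=a$,
\begin{equation}\label{eq:mult}
\cM_\ell(R_aG)(z)=\kappa_\ell(z)G_\ell(z),\qquad |\kappa_\ell(z)|\le C|\ell-z|^{-s}|\ell+z|^{-s}.
\end{equation}
\end{lemma}

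\begin{proof}
The formula for the Fourier transform of homogeneous functions \cite[Chapter~IV, Theorem~4.1]{SW} gives, for $Y\in\cY_\ell$ and $\alpha-n<\Re z<0$,
\[
I_\alpha(r^{z-\alpha}Y)=\kappa_\ell(z)r^zY,\qquad
\kappa_\ell(z)=2^{-\alpha}\frac{\Gamma(\frac{\ell-z}2)\,\Gamma(\frac{\ell+z+n-\alpha}2)}{\Gamma(\frac{\ell-z+\alpha}2)\,\Gamma(\frac{\ell+z+n}2)} .
\]
The kernel $\cK_j(\theta,\theta')$ depends only on $\theta\cdot\theta'$, so it acts on $\cY_\ell$ as a scalar. Evaluate the last identity on $\Sp$ and expand the kernel for large $|y|$. This shows that the polar part of $\kappa_\ell$ at $z=j\ge0$ is $c_{\ell,j}/(j-z)$. The poles in $\Re z\ge0$ are $j=\ell+2i$, $i\ge0$, and there
\[
c_{\ell,j}=\frac{2^{1-\alpha}}{\Gamma(s)\Gamma(1-s)}\,\frac{\Gamma(i+1-s)}{\Gamma(i+1)}\,\frac{\Gamma(\ell+i+\frac n2-s)}{\Gamma(\ell+i+\frac n2)}\ge c(1+j)^{-\alpha}.
\]
Formula \eqref{eq:coef} follows by integrating in polar coordinates.

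By Stirling's formula and the reflection formula, $|\Gamma(w)/\Gamma(w+s)|\le C|w|^{-s}$ when $w$ has distance at least $\frac14$ from the nonpositive integers. This gives the bound in \eqref{eq:mult}. For smooth $G$ with finitely many harmonic components, write $I_\alpha G$ by Mellin inversion on a line in $\alpha-n<\Re z<0$, and move the line to $\Re z=a$. By \eqref{eq:coef} the residues add up to $T_aI_\alpha G$, which proves the identity in \eqref{eq:mult}. It extends to general $G$ by density. Indeed, for $G$ supported in a fixed annulus, $R_aG\in L^p_{\rm loc}$ depends continuously on $G\in L^{p'}$. So does the function defined by the right side of \eqref{eq:mult}, by \eqref{eq:cyl} and its dual.
\end{proof}

\subsection{Analyticity and Antilocality}

The first lemma is classical; see \cite{Vessella,AEWZ}.

\begin{lemma}\label{lem:remez}
Let $d\ge1$ and $\eps>0$. There are $C>0$ and $\vartheta\in(0,1)$, depending on $d$ and $\eps$, such that
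\[
\sup_{|\zeta|\le1}|f|\le C\|f\|_{L^1(S)}^\vartheta\Big(\sup_{|\zeta|\le2}|f|\Big)^{1-\vartheta}
\]
whenever $f$ is holomorphic near $\{|\zeta|\le2\}\subset\C^d$ and $S\subset B_1\subset\R^d$ has $|S|\ge\eps$.
\end{lemma}

\begin{proof}
Pairing with unit vectors, we may assume that $f$ is scalar and $|f|\le1$. For each $\rho<\frac12$ there is a real ball $B=B_\rho(x_0)$, $|x_0|\le1$, with $|S\cap B|\ge c_d\eps|B|$. The Remez inequality \cite{BG} and Bernstein's growth estimate give
\[
\sup_{|\zeta-x_0|\le\rho}|P|\le C_\eps^{J+1}\fint_{S\cap B}|P|
\]
for polynomials of degree at most $J$, with $C_\eps\ge1$ independent of $\rho$. On this complex ball the Taylor polynomial of $f$ at $x_0$ differs from $f$ by at most $2\rho^{J+1}$. Take $\rho=1/(4C_\eps)$ and optimize in $J$. This bounds $f$ on the ball by a positive power of $\|f\|_{L^1(S)}$. Hadamard's three-circle theorem along a chain of complex balls finishes the proof.
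\end{proof}

The next lemma quantifies Riesz's proof of antilocality by the Kelvin transform \cite{Riesz}. Related moment arguments appear in \cite{GFR2}.

\begin{lemma}\label{lem:anti}
Let $h\in\dot H^s(\R^n)$ satisfy $(-\Delta)^sh=0$ in $B_r$. Then $h$ extends holomorphically to $\{|\zeta|<r/3\}$, and $h_{\max}:=\sup_{|\zeta|\le r/4}|h|\le C_r\|h\|_{\dot H^s}$. For $D>r$ and $L\ge1$,
\begin{equation}\label{eq:anti}
\|h\|_{L^2(B_D\setminus B_r)}\le C_{r,D}\big(e^{9L/r}h_{\max}+L^{-s}\|h\|_{\dot H^s}\big).
\end{equation}
\end{lemma}

\begin{proof}
The Kelvin transform $h^*(y)=|y|^{\alpha-n}h(y/|y|^2)$ is an isometry of $\dot H^s$. Hence $g:=(-\Delta)^sh^*\in\dot H^{-s}$ is supported in $\overline{B}_{1/r}$. Transforming $h^*=I_\alpha g$ back, we find
\[
h(x)=c_{n,\alpha}\big\langle g,(1-2x\cdot y+|x|^2|y|^2)^{\frac{\alpha-n}2}\big\rangle,\qquad |x|<r,
\]
where $g$ acts in $y$. The kernel is holomorphic in $x$ and smooth in $y$ for $|x||y|<\frac13$. Inserting a cutoff in $y$ gives the first two assertions.

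The component of degree $j$ of this kernel is $|x|^j|y|^j\cK_j(x/|x|,y/|y|)$. Let $P$ be a homogeneous polynomial of degree $j$. Then $P|_\Sp=\sum Y_\ell$, where $j-\ell\in\{0,2,\dots\}$. By Lemma~\ref{lem:mellin}(a),
\[
|\langle g,P\rangle|=\Big|\int_\Sp[h]_j\sum_\ell c_{\ell,j}^{-1}Y_\ell\Big|\le C(1+j)^\alpha(4/r)^jh_{\max}\sup_\Sp|P| .
\]
Summing the series of $e^{-i\xi\cdot y}$ gives $|\widehat g(\xi)|\le Ce^{8|\xi|/r}h_{\max}$. Since $|\xi|^{-\alpha}$ is locally integrable, the part of $h^*$ with frequencies $|\xi|\le L$ is bounded pointwise by $C_re^{9L/r}h_{\max}$. The rest has $L^2$ norm at most $L^{-s}\|h\|_{\dot H^s}$. This bounds $\|h^*\|_{L^2(B_{1/r})}$, and hence the left side of \eqref{eq:anti}.
\end{proof}

\subsection{The local size of a solution}

From here to the end of the proof of Theorem~\ref{thm:main}, $u\not\equiv0$ is as in that theorem and $F:=(-\Delta)^su|_\Omega$. For $B_r(x)\subset\Omega$ put
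\[
\|u\|_{x,r}:=\Big(\fint_{B_r(x)}|u|^p\Big)^{1/p},\qquad \eta(x,r):=(kr)^\alpha+\|W\|_{L^{n/\alpha}(B_r(x))}.
\]
H\"older's inequality and \eqref{eq:ineq} give
\begin{equation}\label{eq:F}
r^\alpha\Big(\fint_{B_r(x)}|F|^{p'}\Big)^{1/p'}\le C\eta(x,r)\|u\|_{x,r}.
\end{equation}
Following \cite{Prasad}, we localize the right side of the equation and set
\[
h_{x,r}:=u-I_\alpha(F1_{B_r(x)}).
\]
This function is $s$-harmonic in $B_r(x)$. By Lemma~\ref{lem:anti} we may define
\[
M(x,r):=\|u\|_{x,r}+\sup_{\zeta\in\C^n,\ |\zeta|\le r/4}|h_{x,r}(x+\zeta)|.
\]
If $|x-x'|+r'/4\le r/4$, then $B_{r'}(x')\subset B_r(x)$ and $h_{x',r'}=h_{x,r}+I_\alpha(F1_{B_r(x)\setminus B_{r'}(x')})$. So \eqref{eq:kernel} and \eqref{eq:F} give
\begin{equation}\label{eq:compare}
M(x',r')\le C(r/r')^n\big(1+\eta(x,r)\big)M(x,r).
\end{equation}

\begin{lemma}\label{lem:unit}
If $B_r(x)\subset\Omega$, then $e^{-Ck}\|u\|_{L^2}\le M(x,r)\le e^{Ck}\|u\|_{L^2}$, with $C=C(n,s,\Omega,W,r)$. In particular $M(x,r)>0$.
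\end{lemma}

\begin{proof}
Constants in this proof have the stated dependence. Testing with $u$ gives $\|u\|_{\dot H^s}^2\le\int(k^\alpha+W)|u|^2$. Splitting $W$ into a bounded part and a part that is small in $L^{n/\alpha}$, we obtain $\|u\|_{\dot H^s}\le Ck^s\|u\|_{L^2}$. By \eqref{eq:sob} and \eqref{eq:F},
\[
\|I_\alpha(F1_{B_r(x)})\|_{\dot H^s}\le Ck^\alpha\|u\|_{x,r}.
\]
The upper bound now follows from \eqref{eq:sob} and Lemma~\ref{lem:anti}. Applying \eqref{eq:anti} to $h_{x,r}$, with $D$ larger than the diameter of $\Omega$, gives
\[
\|u\|_{L^2}\le Ck^\alpha e^{CL}M(x,r)+C(k/L)^s\|u\|_{L^2}.
\]
Take for $L$ a large multiple of $k$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $B_{8r}(x)\subset\Omega$, and let $S\subset B_r(x)$ satisfy $|S|\ge\eps|B_r|$. If $M(x,8r)\le e^\nu M(x,r)$ with $\nu\ge1$, then
\[
M(x,r)\le e^{C_\eps\nu}\,\Xi,\qquad \Xi:=\fint_S|u|+\eta(x,8r)\|u\|_{x,8r}.
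\]
\end{lemma}

\begin{proof}
Let $h=h_{x,8r}$. By \eqref{eq:sob} and \eqref{eq:F}, $\|u-h\|_{x,r}\le C\Xi$. Hence $\fint_S|h|\le C_\eps\Xi$. By \eqref{eq:kernel} and \eqref{eq:F}, $|h_{x,r}-h|\le C\Xi$ on the complex ball of radius $r/4$ about $x$. Lemma~\ref{lem:remez} therefore yields
\[
M(x,r)\le2\sup_{|\zeta|\le r}|h(x+\zeta)|+C\Xi\le C_\eps\Xi^\vartheta\big(e^\nu M(x,r)\big)^{1-\vartheta}+C\Xi ,
\]
which implies the claim.
\end{proof}

\section{A Carleman Estimate off the Resonant Set}\label{sec:carleman}

\begin{proposition}\label{prop:carleman}
Let $m\ge1$, $a\in[m,2m]\cap(\N+\frac12)$ and $0<\gamma\le1$. For $G\in L^{p'}$ with compact support in $\R^n\setminus\{0\}$,
\[
\big\||x|^{-a}R_aG\big\|_{s,m}\le C\gamma^{-s}\big\||x|^{\alpha-a}G\big\|_{-s,m}
+Cm\sup_{\substack{\Re z=a\\|\ell-z|\le\gamma m}}\|G_\ell(z)\|_{L^2(\Sp)} .
\]
\end{proposition}

\begin{proof}
Let $z=a+i\xi$ and $\lambda=(m^2+\ell^2+\xi^2)^{1/2}$. Then
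\[
\lambda\le|\ell+z|\le|\ell-z|+4m .
\]
If $|\ell-z|>\gamma m$, it follows that $|\ell-z|\ge\gamma\lambda/5$, and \eqref{eq:mult} gives $\lambda^s|\kappa_\ell(z)|\le C\gamma^{-s}\lambda^{-s}$. This produces the first term. For the remaining pairs $(\ell,\xi)$ we use $|\ell-z|\ge\frac12$ to get $\lambda^s|\kappa_\ell(z)|\le C$. These pairs form a set of measure at most $Cm^2$.
\end{proof}

\section{The Cancellation Lemma and a Three-Ball Inequality}\label{sec:cancel}

This section proves the following estimate. It is essential that $C_0$ does not depend on $K$.

\begin{proposition}\label{prop:three}
There is $C_0=C_0(n,s)\ge1$ such that for every $K\ge8$ there are $\delta_K\in(0,1]$ and $m_K\ge1$ with the following property. Suppose
\[
B_R(x)\subset\Omega,\qquad\|W\|_{L^{n/\alpha}(B_R(x))}\le\delta_K,\qquad \frac RK\le\rho\le\frac R8,\qquad m\ge m_K(1+kR).
\]
Then there is $a\in[m,2m]$ such that, for all $\rho\le t\le R/2$,
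\begin{equation}\label{eq:three}
M(x,t)\le\Big(\frac{C_0t}\rho\Big)^aM(x,\rho)+\Big(\frac{C_0t}R\Big)^aM(x,R).
\end{equation}
\end{proposition}

By translation and scaling we take $x=0$ and $R=1$; this replaces $k$ by $kR$ and preserves the norm of $W$. Write $h_t=h_{0,t}$ and $M(t)=M(0,t)$. We shall choose $\delta=\delta_K$ first and $m_K$ afterwards. In particular we may assume that $k^\alpha\le\delta m^\alpha$, and that any factor $C_Km^C$ is at most $2^m$. Put
\[
\cA:=B_1\setminus B_\rho,\qquad G:=F1_\cA,\qquad \cW:=(\delta m^\alpha+|x|^\alpha W)1_\cA ,
\]
and, for $b\in\R$,
\[
X(b):=\Big(\int\cW|x|^{-2b}|u|^2\,d\mu\Big)^{1/2},\qquad \cE(b):=\rho^{-b}M(\rho)+M(1).
\]
These quantities are finite, and $|x|^\alpha|G|\le\cW|u|$. The norm of $|x|^\alpha W1_\cA$ in $L^{n/\alpha}(d\mu)$ is at most $\delta$, and $\mu(\cA)\le C\log K$. So H\"older's inequality and \eqref{eq:cyl} give
\begin{equation}\label{eq:weight}
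\|\cW^{1/2}f\|_{L^2(d\mu)}\le C\delta^{1/2}\|f\|_{s,m},\qquad
\|\cW^{1/2}f\|_{L^2(d\mu)}\le C_Km^s\|f\|_{L^p(\cA,d\mu)} .
\end{equation}
In particular $\int\cW\,d\mu\le C_Km^\alpha$. The definition of $h_t$ gives
\begin{equation}\label{eq:cancel}
[I_\alpha G]_j+[h_1]_j=[h_\rho]_j\qquad(j\ge0).
\end{equation}
This is our form of the cancellation in \cite{Prasad}: the two Taylor expansions cancel up to a term controlled by the solution on the inner ball.

\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
There is $\gamma\in(0,1)$, depending only on $K$, such that for $m_K$ large one can find $a\in[m,2m]\cap(\N+\frac12)$ with
\[
\|G_\ell(z)\|_{L^2(\Sp)}\le m^{-2}X(a)+C^m\cE(a)\qquad\text{whenever }\Re z=a,\ |\ell-z|\le\gamma m .
\]
\end{lemma}

\begin{proof}
We may assume $X>0$, since otherwise $G=0$. Then $\psi:=\log X$ is smooth and convex, and $0\le\psi'\le\log K$. Let
\[
N_0:=\lceil40\log K\rceil,\qquad\gamma:=\frac1{60N_0},\qquad w:=20\gamma m=\frac m{3N_0}.
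\]
Divide $[m,2m]$ into $N_0$ intervals of length $3w$. On one of them $\psi'$ varies by at most $\frac1{40}$. As we may assume $w\ge1$, this interval contains $[a-w,a+w]$ for some $a\in\N+\frac12$. With $\tau:=\psi'(a)$,
\begin{equation}\label{eq:linear}
X(b)\le e^{\tau(b-a)+w/40}X(a)\qquad(|b-a|\le w).
\end{equation}

Fix $\ell$ with $|\ell-a|\le w/20$, and put $\Phi(z):=e^{-\tau(z-a)}G_\ell(z)$. All norms of $\Phi$ below are taken in $L^2(\Sp)$. A unit vector $Y\in\cY_\ell$ satisfies $\sup|Y|\le C(\dim\cY_\ell)^{1/2}\le Cm^{n/2}$. Pairing with such $Y$ and using Cauchy--Schwarz, we obtain $\|G_\ell(z)\|\le C_Km^CX(\Re z)$. By \eqref{eq:linear},
\begin{equation}\label{eq:disc}
\|\Phi(z)\|\le C_Km^Ce^{w/40}X(a)\qquad(|z-a|\le w).
\end{equation}

Let $d:=\lceil w/40\rceil$ and $j_i:=\ell+2i$ for $0\le i<d$. These nodes satisfy $|j_i-a|\le w/10$. By \eqref{eq:cancel} and Lemma~\ref{lem:mellin}(a),
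\[
\|G_\ell(j_i)\|\le C(1+j_i)^\alpha4^{j_i}\cE(j_i).
\]
Since $j_i\le2m$ and $K^w\le e^m$, this gives
\begin{equation}\label{eq:nodes}
\|\Phi(j_i)\|\le C^m\cE(a).
\end{equation}

Let $\mathcal L$ be the Lagrange polynomial of $\Phi$ at the nodes. Hermite's formula reads
\[
\Phi(z)=\mathcal L(z)+\frac1{2\pi i}\oint_{|\zeta-a|=w}\ \prod_{l<d}\frac{z-j_l}{\zeta-j_l}\ \frac{\Phi(\zeta)}{\zeta-z}\,d\zeta .
\]
Let $|z-a|\le w/20$. Then $|z-j_l|\le3w/20$ and $|\zeta-j_l|\ge18w/20$. By \eqref{eq:disc}, the integral term has norm at most
\[
C_Km^C6^{-d}e^{w/40}X(a)\le C_Km^C(e/6)^{w/40}X(a)\le m^{-2}X(a),
\]
provided $m_K$ is large. By \eqref{eq:nodes},
\[
\|\mathcal L(z)\|\le C^m\cE(a)\sum_{i<d}\frac{(3w/20)^{d-1}}{2^{d-1}\,i!\,(d-1-i)!}
=C^m\cE(a)\frac{(3w/20)^{d-1}}{(d-1)!}\le(eC)^m\cE(a).
\]
If $\Re z=a$ and $|\ell-z|\le\gamma m=w/20$, then both $|\ell-a|$ and $|z-a|$ are at most $w/20$, and $\|\Phi(z)\|=\|G_\ell(z)\|$. The lemma follows.
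\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Take $a$ from Lemma~\ref{lem:cancel}, and write $X=X(a)$, $\cE=\cE(a)$. The first bound in \eqref{eq:weight} gives, by duality, $\||x|^{\alpha-a}G\|_{-s,m}\le C\delta^{1/2}X$. Hence Proposition~\ref{prop:carleman} and Lemma~\ref{lem:cancel} yield
\begin{equation}\label{eq:Ra}
\big\||x|^{-a}R_aG\big\|_{s,m}\le C\big(\gamma^{-s}\delta^{1/2}+m^{-1}\big)X+C^m\cE .
\end{equation}

On $\cA':=B_{1/8}\setminus B_\rho$, identity \eqref{eq:cancel} gives
\[
u=R_aG+v,\qquad v:=T_ah_\rho+(h_1-T_ah_1)+I_\alpha(F1_{B_\rho}).
\]
On this set
\[
|T_ah_\rho|\le2a(4|x|/\rho)^aM(\rho),\qquad|h_1-T_ah_1|\le2(4|x|)^aM(1).
\]
Moreover $\|I_\alpha(F1_{B_\rho})\|_{L^p}\le Cm^\alpha\rho^{n/p}M(\rho)$ by \eqref{eq:sob} and \eqref{eq:F}. On $\cA\setminus\cA'$ we have $|x|^{-a}\le8^a$. Therefore
\begin{equation}\label{eq:v}
\big\||x|^{-a}v\big\|_{L^p(\cA',d\mu)}+\big\||x|^{-a}u\big\|_{L^p(\cA\setminus\cA',d\mu)}\le C^m\cE .
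\end{equation}
Combining \eqref{eq:weight}, \eqref{eq:Ra} and \eqref{eq:v}, we get
\[
X\le C\big(\gamma^{-s}\delta+m^{-1}\big)X+C^m\cE .
\]
Choose $\delta$, and then $m_K$, so that the coefficient of $X$ on the right is at most $\frac12$. Then $X\le C^m\cE$. Returning to \eqref{eq:Ra}, \eqref{eq:cyl} and \eqref{eq:v}, and using Cauchy--Schwarz for the second term, we obtain
\begin{equation}\label{eq:absorbed}
\big\||x|^{-a}u\big\|_{L^p(\cA,d\mu)}+\int|y|^{\alpha-a}|G|\,d\mu\le C^m\cE .
\end{equation}

Let $\rho\le t\le\frac12$. By \eqref{eq:absorbed}, $\|u\|_{0,t}\le M(\rho)+C^mt^a\cE\le C^mt^a\cE$. To estimate $h_t$, write
\[
[h_t]_j=[h_\rho]_j-[I_\alpha(G1_{B_t})]_j\quad(j<a),\qquad
[h_t]_j=[h_1]_j+[I_\alpha(G1_{B_1\setminus B_t})]_j\quad(j>a).
\]
In both cases $(t/|y|)^j\le(t/|y|)^a$ on the support of the source. For $|\zeta|\le t/4$, \eqref{eq:kernel} thus gives
\[
|h_t(\zeta)|\le\sum_{j<a}\Big(\frac t\rho\Big)^jM(\rho)+\sum_{j>a}t^jM(1)
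+Ct^a\sum_{j\ge0}\Big(\frac34\Big)^j\int|y|^{\alpha-a}|G|\,d\mu\le C^mt^a\cE .
\]
Since $m\le a$, this proves \eqref{eq:three}.
\end{proof}

\section{Doubling Indices}\label{sec:doubling}

Fix an integer $A\ge48C_0$, and define
\[
N(x,r):=1+\log^+\frac{M(x,Ar)}{M(x,r)} .
\]

\begin{lemma}\label{lem:mono}
There is $C_1=C_1(n,s)\ge1$ such that the following holds for every $K\ge4$. Let $B_{Ar}(x)\subset\Omega$ and $\|W\|_{L^{n/\alpha}(B_{Ar}(x))}\le\delta_{AK}$. If $x'\in B_r(x)$ and $r/K\le\rho\le r/4$, then
\begin{align}
N(x',\rho)&\le C_1N(x,r)+C_K(1+kr),\label{eq:mono1}\\
\log\frac{M(x,r)}{M(x',\rho)}&\le\big(C_1N(x,r)+C_K(1+kr)\big)\log\frac r\rho .\label{eq:mono2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=Ar/2$, $t_0=8r$ and $m=N(x,r)+C_K(1+kr)$. By \eqref{eq:compare},
\[
M(x',R)\le C(1+kr)^\alpha M(x,Ar),\qquad M(x,r)\le C(1+kr)^\alpha M(x',t_0).
\]
So for $C_K$ large,
\begin{equation}\label{eq:start}
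M(x',R)\le\tfrac12e^mM(x',t_0),\qquad M(x,r)\le e^mM(x',t_0),
\end{equation}
and Proposition~\ref{prop:three} applies at $x'$ with $AK$ in place of $K$. Let $a\in[m,2m]$ be the exponent it provides. Since $C_0t_0/R\le\frac13$, \eqref{eq:start} gives
\[
(C_0t_0/R)^aM(x',R)\le\tfrac12M(x',t_0).
\]
Then \eqref{eq:three} at $t=t_0$ shows that $\frac12M(x',t_0)\le(C_0t_0/\rho)^aM(x',\rho)$. Together these imply $M(x',R)\le(R/\rho)^aM(x',\rho)$. Inserting this in \eqref{eq:three}, we find
\[
M(x',t)\le2(C_0t/\rho)^{2m}M(x',\rho)\qquad(\rho\le t\le R/2).
\]
The choice $t=A\rho$ gives \eqref{eq:mono1}. The choice $t=t_0$ and \eqref{eq:start} give \eqref{eq:mono2}.
\end{proof}

For a cube $Q$ with centre $x_Q$ and diameter $r_Q$, write $M(Q)=M(x_Q,r_Q)$ and $N(Q)=N(x_Q,r_Q)$. Call $Q$ \emph{$K$-admissible} if the ball $B_{2Ar_Q}(x_Q)$ lies in $\Omega$ and $W$ has $L^{n/\alpha}$ norm at most $\delta_{AK}$ on it. Subcubes of $K$-admissible cubes are $K$-admissible.

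\begin{lemma}\label{lem:child}
For every $\sigma>0$ there is an integer $b=b(n,s,\sigma)\ge4$ with the following property. If $K\ge b$ and a $K$-admissible cube $Q$ is divided into $b^n$ equal subcubes, then one of them, $Q^*$, satisfies
\[
N(Q^*)\le\sigma N(Q)+C_K(1+kr_Q).
\]
\end{lemma}

\begin{proof}
Let $x=x_Q$, $r=r_Q$ and $\kappa=1/(64\sqrt n)$, so that $B_{9\kappa r}(x)\subset Q$. Let $I$ be an integer with $A^{-I}\le\kappa$, and put $b=4A^I$ and $\nu=N(Q)+C_K(1+kr)$. In this proof $C$ is independent of $I$ and $K$.

By \eqref{eq:mono2} and \eqref{eq:compare},
\[
M(x,\kappa r)\ge e^{-C\nu}M(Q),\qquad M(x,8\kappa r)\le e^{C\nu}M(Q).
\]
Lemma~\ref{lem:real} with $S=B_{\kappa r}(x)$ then gives $\|u\|_{x,8\kappa r}\ge e^{-C\nu}M(Q)$. Averaging $\|u\|_{x',A^{-I}r}^p$ over $x'\in B_{9\kappa r}(x)$, we find a point $x'\in Q$ with
\[
M(x',A^{-I}r)\ge\|u\|_{x',A^{-I}r}\ge c\|u\|_{x,8\kappa r}\ge e^{-C\nu}M(Q).
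\]
On the other hand, $M(x',r)\le e^{C\nu}M(Q)$, by comparison with $M(x,Ar)$. Therefore
\[
\sum_{i=1}^I\log\frac{M(x',A^{1-i}r)}{M(x',A^{-i}r)}\le C\nu ,
\]
and $N(x',A^{-i}r)\le1+C\nu/I$ for some $1\le i\le I$. Let $Q^*$ be a subcube containing $x'$. Its diameter is $r/b\le A^{-i}r/4$, so \eqref{eq:mono1} gives
\[
N(Q^*)\le C_1(1+C\nu/I)+C_K(1+kr).
\]
It remains to take $I\ge CC_1/\sigma$.
\end{proof}

\begin{proposition}\label{prop:halve}
There is an integer $K=K(n,s)\ge4$ such that the following holds. If $Q$ is $K$-admissible and $Q'$ is chosen uniformly among its $K^n$ equal subcubes, then
\[
\EE N(Q')\le\tfrac12N(Q)+C(1+kr_Q).
\]
\end{proposition}

\begin{proof}
Take $b$ from Lemma~\ref{lem:child} with $\sigma=1/(4C_1^2)$. Choose $J\ge1$ with $C_1(1-b^{-n})^J\le\frac14$, and let $K=b^J$. Generate $Q'$ in $J$ uniform steps
\[
Q=q_0\supset q_1\supset\dots\supset q_J=Q',
\]
each dividing the current cube into $b^n$ parts. By \eqref{eq:mono1}, $N(q_l)\le C_1N(q_i)+C(1+kr_Q)$ whenever $i\le l$. If $q_{i+1}=q_i^*$ for some $i$, we apply this before and after that step and get
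\[
N(Q')\le C_1^2\sigma N(Q)+C(1+kr_Q).
\]
The probability that there is no such $i$ is $(1-b^{-n})^J$, and in that event we use $N(Q')\le C_1N(Q)+C(1+kr_Q)$. Adding the two contributions proves the claim.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{The elliptic estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $n,s,\Omega,W,\eps$. Fix $K$ from Proposition~\ref{prop:halve}. If $r_0\le1$ is small, the $K$-admissible cubes of a grid with diameter $r_0$ cover $\Omega$ up to a set of measure $\eps/2$. One of them, $Q_0$, therefore satisfies
\[
|\omega\cap Q_0|\ge2\eps'|Q_0|,\qquad\eps':=\frac\eps{4|\Omega|}.
\]
By Lemma~\ref{lem:unit}, $N(Q_0)\le Ck$ and $M(Q_0)\ge e^{-Ck}\|u\|_{L^2}$.

Let $Q_0\supset Q_1\supset\cdots$ be random cubes, with $Q_{i+1}$ uniform among the $K^n$ equal subcubes of $Q_i$. Their diameters satisfy $r_i\le4^{-i}$. Iterating Proposition~\ref{prop:halve} gives
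\[
\EE N(Q_i)\le C(1+2^{-i}k).
\]
Let $L\ge1$ be a number to be chosen, and let $j$ be the least integer with $2^j\ge Lk$. Then, with $C$ independent of $L$,
\[
\EE N(Q_j)\le C,\qquad\EE\sum_{i<j}\big(N(Q_i)+kr_i\big)\le C(k+j).
\]
The event $|\omega\cap Q_j|\ge\eps'|Q_j|$ has probability at least $\eps'$. By Markov's inequality and \eqref{eq:mono2}, there is thus a realization $Q=Q_j$ with
\begin{equation}\label{eq:goodcube}
|\omega\cap Q|\ge\eps'|Q|,\qquad N(Q)\le C,\qquad M(Q)\ge e^{-C(k+j)}M(Q_0).
\end{equation}

Since $kr_Q\le1/L$, \eqref{eq:compare} gives $M(x_Q,8r_Q)\le CM(Q)$. Lemma~\ref{lem:real} with $S=\omega\cap Q$ yields
\[
M(Q)\le C\fint_{\omega\cap Q}|u|+C\eta(x_Q,8r_Q)M(Q),
\]
still with $C$ independent of $L$. As $L\to\infty$, $\eta(x_Q,8r_Q)\to0$ uniformly in $k$ and $Q$, because $W^{n/\alpha}$ is integrable. Fix $L$ so that the last term is at most $\frac12M(Q)$. Then $j\le Ck$, so $|\omega\cap Q|\ge e^{-Ck}$. Together with \eqref{eq:goodcube} this proves \eqref{eq:main}.
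\end{proof}

\subsection{The heat equation}

The potential $V$ is form bounded with relative bound zero, so $H$ is bounded below and has compact resolvent. Adding a constant to $V$, we may assume $H\ge0$. In this subsection $\|\cdot\|$ is the norm of $L^2(\Omega)$, and constants may depend on $n,s,\Omega,V,\eps$.

Let $\Lambda\ge1$, and let $v$ be a linear combination of eigenfunctions with eigenvalues at most $\Lambda$. The $\ell^2$-valued function $U=((2\Lambda)^{-j}H^jv)_{j\ge0}$ belongs to $\widetilde H^s(\Omega)$ and solves
\[
(-\Delta)^sU_j=2\Lambda U_{j+1}-VU_j\quad\text{in }\Omega .
\]
Thus it satisfies \eqref{eq:ineq} with $k^\alpha=2\Lambda$ and $W=|V|$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:spectral}
\|v\|\le e^{C\Lambda^{1/\alpha}}\sum_{j\ge0}(2\Lambda)^{-j}\|H^jv\|_{L^1(\omega)}\qquad\text{if }|\omega|\ge\eps .
\end{equation}

\begin{lemma}\label{lem:step}
Let $s>\frac12$, $\beta:=1/(\alpha-1)$ and $\eps>0$. There are $c_2,C_2,C_3>0$ such that the following holds. Let $u(t)=e^{-tH}u_0$ and $0\le t_1<t_2$, with $\tau:=t_2-t_1\le1$. Put $I=(t_2-\tau/4,t_2)$, and let $E'\subset\Omega\times I$ satisfy $|E'|\ge\eps\tau$. Then, with $\nu:=C_3\tau^{-\beta}$,
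\[
\|u(t_2)\|\le e^{-c_2\nu}\|u(t_1)\|+e^{C_2\nu}\|u\|_{L^1(E')} .
\]
\end{lemma}

\begin{proof}
Let $C_3\ge1$, $\Lambda=\nu/\tau$ and $v(t)=1_{[0,\Lambda]}(H)u(t)$. Until $C_3$ is fixed, the constants do not depend on it. We have
\begin{equation}\label{eq:high}
\|u(t)-v(t)\|\le e^{-\nu/2}\|u(t_1)\|\qquad(t\in\overline I).
\end{equation}
For a.e. $x$ the function $v(x,\cdot)$ is entire, and $\|v(t)\|\le\|u(t_1)\|$ when $\Re t\ge t_1$. Let $g_1(x)$ and $g_2(x)$ be the suprema of $|v(x,\cdot)|$ over the discs with centre $t_2$ and radii $\tau/4$ and $\tau/2$. Cauchy's formula on the circle of radius $\tau$ gives $\|g_2\|\le C\|u(t_1)\|$.

Let $E'_x$ be the time slice of $E'$ at $x$, and let $\omega$ be the set where $|E'_x|\ge\eps\tau/(2|\Omega|)$. By Fubini's theorem $|\omega|\ge\eps$. Apply Lemma~\ref{lem:remez} in the variable $t$ for each $x\in\omega$, and integrate with H\"older's inequality. This gives
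\begin{equation}\label{eq:g1}
\int_\omega g_1\le C\big(\tau^{-1}\|v\|_{L^1(E')}\big)^\vartheta\|u(t_1)\|^{1-\vartheta}.
\end{equation}

Now use \eqref{eq:spectral} for $v(t_2)$. Since $H^jv=(-\partial_t)^jv$, Cauchy's estimate gives, for $j\le\nu/4$,
\[
(2\Lambda)^{-j}|H^jv(x,t_2)|\le j!\,(2/\nu)^jg_1(x)\le2^{-j}g_1(x).
\]
For $j>\nu/4$ we use $(2\Lambda)^{-j}\|H^jv(t_2)\|\le2^{-j}\|u(t_1)\|$. With \eqref{eq:high}, \eqref{eq:g1} and Young's inequality, we arrive at
\[
\|u(t_2)\|\le e^{C\Lambda^{1/\alpha}}\Big(e^{-c\nu}\|u(t_1)\|+e^{C\nu}\tau^{-1}\|u\|_{L^1(E')}\Big).
\]
Finally, $\tau^{-1}\le\nu$ and $\Lambda^{1/\alpha}=C_3^{-(\alpha-1)/\alpha}\nu$. Choose $C_3$ so large that $C\Lambda^{1/\alpha}\le c\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $E_t\subset\Omega$ be the slice of $E$ at time $t$. The set $S=\{t:|E_t|\ge|E|/(2T)\}$ has positive measure; let $t_*\in(0,T)$ be a density point of $S$. Take the constants of Lemma~\ref{lem:step} for $\eps=|E|/(16T)$, and choose $\lambda\in(0,1)$ with $\lambda^{-\beta}\le1+c_2/C_2$. For $0<\tau_*\le\min\{1,T-t_*\}$ put
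\[
t_i:=t_*+\tau_*\lambda^i,\qquad\tau_i:=t_i-t_{i+1},\qquad I_i:=(t_i-\tau_i/4,t_i),\qquad\nu_i:=C_3\tau_i^{-\beta}.
\]
The length of $I_i$ is a fixed fraction of $t_i-t_*$. So if $\tau_*$ is small, $S$ fills at least half of every $I_i$. Then $E^i:=E\cap(\Omega\times I_i)$ satisfies $|E^i|\ge\eps\tau_i$. Since $(C_2+c_2)\nu_i\ge C_2\nu_{i+1}$, Lemma~\ref{lem:step} gives
\[
e^{-C_2\nu_i}\|u(t_i)\|-e^{-C_2\nu_{i+1}}\|u(t_{i+1})\|\le\|u\|_{L^1(E^i)} .
\]
The sets $E^i$ are disjoint and $\nu_i\to\infty$. Summing over $i\ge0$, we obtain
\[
\|u(T)\|\le\|u(t_0)\|\le e^{C_2\nu_0}\|u\|_{L^1(E)},
\]
which is \eqref{eq:obs}. If $E=\omega\times(0,T)$ and $T\le1$, the same argument works with $\eps=|\omega|/16$, $t_*=0$ and $\tau_*=T$, and gives the stated constant.

For the control statement, apply \eqref{eq:obs} to the reflection of $E$ under $t\mapsto T-t$. It shows that
\[
\big(e^{-(T-t)H}\varphi\big)\big|_E\longmapsto-\langle e^{-TH}\varphi,y_0\rangle
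\]
is a well-defined bounded functional on a subspace of $L^1(E)$. By the Hahn--Banach theorem it is given by pairing with some $f\in L^\infty(E)$. Duhamel's formula then shows that $\langle\varphi,y(T)\rangle=0$ for all $\varphi\in L^2(\Omega)$.
\end{proof}

\subsection{Optimality of the rate}

\begin{proposition}\label{prop:sharp}
Let $\Omega=B_1$, $V=0$ and $0<s<1$. There is $\rho_0>0$ such that, for every large integer $\ell$, some eigenfunction $\phi$ with eigenvalue $\lambda\le C\ell^{2s}$ satisfies $\|\phi\|_{L^2(B_{\rho_0})}\le e^{-c\ell}\|\phi\|_{L^2(B_1)}$.
\end{proposition}

\begin{proof}
Fix $0\ne Y\in\cY_\ell$. The functions $f(|x|)Y(x/|x|)$ form a reducing subspace for $H$. Let $\phi$ be the normalized lowest eigenfunction in it. A fixed radial cutoff times $Y$ is a test function showing that $\lambda\le C\ell^\alpha$. By interior regularity $\phi$ is smooth near $0$, and hence $\phi=O(|x|^\ell)$.

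Let $a\in\N+\frac12$ satisfy $|a-\ell/2|\le1$. For $0<\rho<1$ put
\[
X:=\big\||x|^{-a}\phi\big\|_{L^2(B_\rho,d\mu)}<\infty,\qquad G:=\lambda\phi1_{B_\rho}.
\]
Apply Lemma~\ref{lem:mellin} to $G1_{\{|x|>t\}}$ and let $t\to0$. No Taylor term of degree below $\ell$ occurs, so
\[
\big\||x|^{-a}I_\alpha G\big\|_{L^2(d\mu)}\le C\ell^{-\alpha}\lambda\rho^\alpha X\le C\rho^\alpha X .
\]
The function $h=\phi-I_\alpha G$ has the same angular dependence as $\phi$, so it vanishes to order $\ell$ at $0$. By Lemma~\ref{lem:anti}, $|h(x)|\le C_\rho\ell^\alpha(4|x|/\rho)^\ell$ on $B_{\rho/4}$. Outside this ball $|x|^{-a}\le(4/\rho)^a$. Therefore
\[
X\le C\rho^\alpha X+C_\rho\ell^\alpha(4/\rho)^a .
\]
Fix $\rho$ with $C\rho^\alpha\le\frac12$. Then $\|\phi\|_{L^2(B_{\rho/8})}\le(\rho/8)^aX\le C_\rho\ell^\alpha2^{-a}$.
\end{proof}

\end{document}
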